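\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator\Res{Res}
\DeclareMathOperator\id{id}
\newcommand\vac{\mathbf{1}}
\newcommand\cS{\mathcal{S}}
\newcommand\lb{\llbracket}
\newcommand\rb{\rrbracket}
\newcommand\lp{(\!(}
\newcommand\rp{)\!)}

\begin{document}

\title{The Lie Algebra of a Vertex $F$-Algebra via a Partition of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B69, 17B65}

\begin{abstract}
Upmeier proved that the $F$-residue of the state-to-field correspondence turns a quotient of any vertex $F$-algebra into a Lie algebra. We give a short, self-contained proof, valid for every formal group law $F$ over every commutative ring. The Jacobi identity is obtained by multiplying a single iterate of vertex operators by a partition of unity with two terms and applying weak associativity to each term.
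\end{abstract}

\maketitle

\section{Introduction and results}\label{s1}

Borcherds \cite{Borc} attached a Lie algebra to every vertex algebra. Li \cite{Li} defined vertex $F$-algebras, in which a formal group law $F(z,w)$ takes over the role of $z+w$, and Gross and Upmeier \cite{GroUp} found such structures on the complex oriented homology of $H$-spaces. Upmeier \cite{Upm} then extended the construction of Borcherds to this setting, by taking residues against the invariant differential of $F$.

The purpose of this paper is to give a simpler proof of Upmeier's theorem, which we state as follows and prove in Section~\ref{s42}.

\begin{Theorem*}
Let $F$ be a formal group law over a commutative ring $R$, let $(V,\vac,\cS,Y)$ be a vertex $F$-algebra, and put $W=\sum_{n\geqslant1}\cS^{(n)}(V)$. The operation
\[
 [a,b]=\Res^F_z Y(a,z)b
\]
induces a Lie bracket on $V/W$. Moreover, $[W,V]=0$, and the identity
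\begin{equation}\label{Jacobi}
 [a,[b,c]]-[b,[a,c]]=[[a,b],c]
\end{equation}
holds already in $V$.
\end{Theorem*}

Here a Lie bracket is a bilinear, skew symmetric operation satisfying the Jacobi identity; these are the properties established in \cite{Upm}. They imply $[a,a]=0$ if $2$ is invertible in $R$. Section~\ref{s43} shows that $[a,a]=0$ can fail in characteristic $2$.

The difficulty lies in \eqref{Jacobi}. Over $\mathbb{C}$, the logarithm of $F$ converts $V$ into an ordinary vertex algebra \cite[Theorem~3.7]{Li}, and one can appeal to the classical theory. Over a general ring there is no logarithm. The proof in \cite{Upm} first shows that three double products of vertex operators are expansions of a common formal fraction. It then applies a three-term identity for iterated residues. That identity is checked for the additive law by a computation with binomial coefficients, and is carried over to general $F$ using Lazard's theorem and the logarithm of the universal law.

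Our proof needs none of these steps, nor weak commutativity or delta distributions. In the ring $R\lb x,y\rb[x^{-1}]$ we can write $1=e+(1-e)$, with $e$ divisible by a high power of $F(x,y)$ and $1-e$ divisible by a high power of $y$. Let $T=Y(Y(a,x)b,y)c$, and write $\langle-\rangle$ for the $F$-residue in both variables, so that $\langle T\rangle=[[a,b],c]$. Weak associativity gives the first of the formulas
\[
 \langle eT\rangle=[a,[b,c]],\qquad \langle(1-e)T\rangle=-[b,[a,c]],
\]
and the second is the first with $a$ and $b$ exchanged. Their sum is \eqref{Jacobi}.

Several ingredients have precedents for ordinary vertex algebras. Robinson \cite{Rob} derives the Jacobi identity from weak associativity and its counterpart with $a$ and $b$ exchanged, using delta functions. The exchange itself is part of the $S_3$-symmetry of Frenkel, Huang and Lepowsky \cite[Section~2.7]{FHL}. Our partition of unity is related to the recursion for the Borcherds identity in Matsuo and Nagatomo \cite[Section~3.2]{MN}, and we construct it by the binomial splitting familiar from Dong's lemma \cite[Proposition~3.2.7]{Li96}. The $F$-residue and its invariance properties are from \cite{Upm}; they are instances of the invariance of residues under changes of variable, for which see \cite{GO}. We reprove them by a formal version of the classical Cauchy integral argument. The contribution of this paper is the formula for $\langle eT\rangle$ and the resulting proof of \eqref{Jacobi}. No result of the works just cited is assumed.

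Section~\ref{s2} recalls two identities for formal group laws. Section~\ref{s3} treats residues and the partition of unity. Section~\ref{s4} contains the axioms, the proof of the theorem, and the example.

Our notation is as follows.
\begin{itemize}
\item $R$ is a commutative unital ring and $M$ is an $R$-module.
\item $M\lb z\rb$ is the module of power series, and $M\lp z\rp=M\lb z\rb[z^{-1}]$.
\item $M\lp z\rp\lp w\rp$ consists of Laurent series in $w$ with coefficients in $M\lp z\rp$. It is a module over the ring $R\lp z\rp\lp w\rp$.
\item $\Res_z$ takes the coefficient of $z^{-1}$.
\end{itemize}

\section{Background on formal groups}\label{s2}

Fix a \emph{formal group law} over $R$, that is, a series $F\in R\lb z,w\rb$ with
\[
 F(z,0)=z,\qquad F(z,w)=F(w,z),\qquad F(F(z,w),s)=F(z,F(w,s)).
\]
Its \emph{inverse} is the series $\iota z=-z+O(z^2)$ determined by $F(z,\iota z)=0$. The usual rules of an abelian group hold for $F$ and $\iota$. Put
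\[
 q(z)=\frac{\partial F}{\partial w}(z,0)\in1+zR\lb z\rb,\qquad \frac1{q(z)}=\sum_{k\geqslant0}p_kz^k.
\]
The \emph{invariant differential} of $F$ is $\mathrm{d}z/q(z)$. Differentiating the identities $F(F(z,s),w)=F(F(z,w),s)$ and $\iota F(z,s)=F(\iota z,\iota s)$ at $s=0$ gives
\begin{equation}\label{invariance}
 q(z)\,\frac{\partial F}{\partial z}(z,w)=q(F(z,w)),\qquad q(z)\,\iota'(z)=-q(\iota z).
\end{equation}

\section{Formal calculus and $F$-residues}\label{s3}

\subsection{Substitutions}\label{s31}

The series $\iota z$ is a unit in $R\lp z\rp$, and $F(z,w)$ is a unit in $R\lp z\rp\lb w\rb$ because $F(z,0)=z$. Substitution of power series therefore extends by localization to all $f\in M\lp z\rp$, giving
\[
 f(\iota z)\in M\lp z\rp,\qquad i_{z,w}f(F(z,w))\in M\lp z\rp\lb w\rb.
\]
The symbol $i_{z,w}$ records that negative powers of $F(z,w)$ are computed in $R\lp z\rp\lb w\rb$. Both substitutions are compatible with multiplication by elements of $R\lp z\rp$.

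For $H=\sum_jH_j(y)x^j\in M\lp y\rp\lp x\rp$, we define the substitution $(x,y)\mapsto(\iota x,F(x,y))$ by
\[
 \tau H=\sum_j(\iota x)^j\,i_{y,x}H_j(F(y,x))\in M\lp y\rp\lp x\rp.
\]
The sum converges because its $j$-th term lies in $x^jM\lp y\rp\lb x\rb$. We have $\tau(gH)=\tau(g)\tau(H)$ for $g\in R\lp y\rp\lp x\rp$, and
\begin{equation}\label{swap}
 \tau(y)=F(x,y),\qquad \tau(F(x,y))=y.
\end{equation}

\subsection{$F$-residues}\label{s32}

The \emph{$F$-residue} of $f=\sum_nf_nz^n\in M\lp z\rp$ is
\[
 \Res^F_zf=\Res_z\frac{f(z)}{q(z)}=\sum_{k\geqslant0}p_kf_{-k-1}.
\]
It vanishes on $M\lb z\rb$ and commutes with $R$-linear maps. When further variables are present, it is applied to each of their coefficients.

\begin{Proposition}\label{PropRes}
For every $f\in M\lp z\rp$,
\begin{align}
 \Res^F_z i_{z,w}f(F(z,w))&=\Res^F_zf,\label{translate}\\
 \Res^F_z f(\iota z)&=-\Res^F_zf.\label{invert}
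\end{align}
\end{Proposition}

\begin{proof}
Let $t$ be a new variable, and let $(h(z),r,\epsilon)$ be either $(F(z,w),F(t,\iota w),1)$ or $(\iota z,\iota t,-1)$. In both cases $h(r)=t$, and $q(z)h'(z)=\epsilon q(h(z))$ by \eqref{invariance}. We must show that $\Res^F_zf(h(z))=\epsilon\Res^F_zf$. Both sides vanish for $f\in M\lb z\rb$, so by linearity we may take $M=R$ and $f=z^{-n-1}$ with $n\geqslant0$.

We compute in $R\lp z\rp\lb w,t\rb$. Since $(z-r)^{-1}=\sum_{n\geqslant0}r^nz^{-n-1}$, we have Cauchy's formula
\[
 \Res_z\frac{\varphi(z)}{z-r}=\varphi(r),\qquad\varphi\in R\lb z,w,t\rb.
\]
Factor $h(z)-t=h(z)-h(r)=(z-r)u(z)$ with $u\in R\lb z,w,t\rb$. Then $u(r)=h'(r)$, and $u$ is a unit because its constant term is $\epsilon$. Hence
\[
 \sum_{n\geqslant0}t^n\Res^F_zh(z)^{-n-1}=\Res_z\frac1{q(z)u(z)(z-r)}=\frac1{q(r)h'(r)}=\frac\epsilon{q(t)}.
\]
The coefficient of $t^n$ on the right is $\epsilon p_n=\epsilon\Res^F_zz^{-n-1}$.
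\end{proof}

A series $H=\sum H_{ij}x^iy^j$ in $M\lp x\rp\lp y\rp$ or in $M\lp y\rp\lp x\rp$ has only finitely many nonzero coefficients with $i,j<0$. Its \emph{double residue}
\[
 \langle H\rangle=\sum_{k,l\geqslant0}p_kp_lH_{-k-1,-l-1}=\Res^F_y\Res^F_xH=\Res^F_x\Res^F_yH
\]
is thus a finite sum, which can be evaluated in either order. For $H=\sum_jH_j(y)x^j$ in $M\lp y\rp\lp x\rp$, equation \eqref{translate} gives $\Res^F_y\tau H=\sum_j(\iota x)^j\Res^F_yH_j$. Applying \eqref{invert}, we obtain
\begin{equation}\label{sign}
 \langle\tau H\rangle=-\langle H\rangle.
\end{equation}

\subsection{Partitions of unity}\label{s33}

Let $B=R\lb x,y\rb[x^{-1}]$. This is a subring of both $R\lp x\rp\lb y\rb$ and $R\lp y\rp\lp x\rp$. It acts on $M\lp x\rp\lp y\rp$ and on $M\lp y\rp\lp x\rp$ by the same formula on coefficients, namely the ordinary product of series. Also $\tau(B)\subset B$, since $\iota x$ is $x$ times a unit of $R\lb x\rb$.

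\begin{Definition}
An \emph{$N$-cutoff} is an element $e\in B$ such that
\[
 e\in F(x,y)^NB,\qquad 1-e\in y^NB.
\]
\end{Definition}

\begin{Proposition}\label{PropCut}
An $N$-cutoff exists for every $N\geqslant0$. If $e$ is an $N$-cutoff, then so is $\tau(1-e)$.
\end{Proposition}

\begin{proof}
Write $F(x,y)=x-yg$ with $g\in R\lb x,y\rb$. Then
\[
 1=\bigl(x^{-1}F(x,y)+x^{-1}yg\bigr)^{2N}.
\]
Let $e$ be the sum of the terms of the binomial expansion in which $F(x,y)$ has exponent at least $N$. The remaining terms are divisible by $y^N$. The second statement follows from \eqref{swap} and $1-\tau(1-e)=\tau(e)$.
\end{proof}

\section{Vertex $F$-algebras and their Lie algebras}\label{s4}

\subsection{Axioms}\label{s41}

We use the definition of \cite{Upm}.

\begin{Definition}
A \emph{vertex $F$-algebra} is an $R$-module $V$ with an element $\vac\in V$ and $R$-linear maps
\[
 \cS(z)=\sum_{n\geqslant0}\cS^{(n)}z^n\colon V\to V\lb z\rb,\qquad V\otimes_RV\to V\lp z\rp,\quad a\otimes b\mapsto Y(a,z)b,
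\]
subject to the following conditions for all $a,b,c\in V$.
\begin{enumerate}
\item \emph{Vacuum and creation.} $Y(\vac,z)=\id_V$ and $Y(a,z)\vac\in a+zV\lb z\rb$.
\item \emph{Translation covariance.} $\cS(0)=\id_V$, $\cS(z)\cS(w)=\cS(F(z,w))$, $\cS(z)\vac=\vac$, and
\begin{equation}\label{cov}
 Y(\cS(w)a,z)b=i_{z,w}Y(a,F(z,w))b.
\end{equation}
\item \emph{Weak associativity.} For some $N\geqslant0$, and hence for all larger $N$,
\begin{equation}\label{assoc}
 F(x,y)^N\,Y(Y(a,x)b,y)c=F(x,y)^N\,i_{x,y}Y(a,F(x,y))Y(b,y)c.
\end{equation}
\item \emph{Skew symmetry.}
\begin{equation}\label{skew}
 Y(a,z)b=\cS(z)Y(b,\iota z)a.
\end{equation}
\end{enumerate}
\end{Definition}

In \eqref{assoc}, the left-hand side lies in $V\lp y\rp\lp x\rp$, the right-hand side lies in $V\lp x\rp\lp y\rp$, and equality means equality of all coefficients.

\subsection{The Lie bracket}\label{s42}

For $a,b\in V$, put $[a,b]=\Res^F_zY(a,z)b$. This is a bilinear operation on $V$.

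\begin{Proposition}\label{PropKey}
Let $a,b,c\in V$. For all sufficiently large $N$ and every $N$-cutoff $e$,
\[
 [a,[b,c]]=\bigl\langle e\cdot Y(Y(a,x)b,y)c\bigr\rangle.
\]
\end{Proposition}

\begin{proof}
Take $N$ so large that \eqref{assoc} holds and $Y(b,y)c=\sum_{j\geqslant-N}d_jy^j$. Put
\[
 P=i_{x,y}Y(a,F(x,y))Y(b,y)c=\sum_{j\geqslant-N}y^j\,i_{x,y}Y(a,F(x,y))d_j\in y^{-N}V\lp x\rp\lb y\rb.
\]
Since $e\in F(x,y)^NB$, equation \eqref{assoc} gives $e\cdot Y(Y(a,x)b,y)c=eP$. Since $1-e\in y^NB$, the series $(1-e)P$ has no negative powers of $y$, so $\langle eP\rangle=\langle P\rangle$. Finally, \eqref{translate} gives
\[
 \langle P\rangle=\Res^F_y\sum_j[a,d_j]y^j=[a,[b,c]].\qedhere
\]
\end{proof}

\begin{Theorem}
Let $W=\sum_{n\geqslant1}\cS^{(n)}(V)$. Then $[W,V]=0$, the identity \eqref{Jacobi} holds in $V$, and $[-,-]$ induces a Lie bracket on $V/W$.
\end{Theorem}

\begin{proof}
By \eqref{cov} and \eqref{translate}, we have $\sum_n[\cS^{(n)}a,b]w^n=[a,b]$. Hence $[W,V]=0$. By \eqref{skew} and $\cS(0)=\id_V$, the series $Y(a,z)b$ and $Y(b,\iota z)a$ have the same image in $(V/W)\lp z\rp$. So \eqref{invert} gives $[a,b]+[b,a]\in W$. It follows that $[V,W]\subset W$, and that the operation descends to a skew symmetric one on $V/W$.

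It remains to prove \eqref{Jacobi}, which for a skew symmetric operation is the Jacobi identity. Let $T=Y(Y(a,x)b,y)c$, so that $\langle T\rangle=[[a,b],c]$. Applying \eqref{skew}, and then \eqref{cov} to each coefficient of $Y(a,x)b$, we find
\[
 Y(Y(b,x)a,y)c=Y\bigl(\cS(x)Y(a,\iota x)b,y\bigr)c=\tau T.
\]
Choose $N$ large enough for Proposition~\ref{PropKey} to apply to both $(a,b,c)$ and $(b,a,c)$. By Proposition~\ref{PropCut}, there is an $N$-cutoff $e$, and $\tau(1-e)$ is another. Using the first for $(a,b,c)$ and the second for $(b,a,c)$, we obtain
\[
 [a,[b,c]]=\langle eT\rangle,\qquad
 [b,[a,c]]=\bigl\langle\tau(1-e)\cdot\tau T\bigr\rangle\overset{\eqref{sign}}{=}-\bigl\langle(1-e)T\bigr\rangle.
\]
The difference is $\langle T\rangle=[[a,b],c]$.
\end{proof}

\begin{Remark}
Of the axioms, only \eqref{cov}, \eqref{assoc}, \eqref{skew} and $\cS(0)=\id_V$ were used. In particular, the theorem does not require a vacuum vector.
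\end{Remark}

\subsection{Example: characteristic two}\label{s43}

The following example, modelled on the free fermion, is not needed for the proof. It shows that skew symmetry cannot be replaced by $[a,a]=0$ in the theorem.

Let $R=\mathbb{F}_2$ and $F(z,w)=z+w$, so that $\iota z=z$. Let $I$ have basis $k,a_0,a_1,\dots$, and put $V=R\vac\oplus I$ and $a(s)=\sum_na_ns^n$. Let $\cS(z)$ fix $\vac$ and $k$, and set $\cS(z)a(s)=a(s+z)$. Define $Y(\vac,z)=\id_V$, $Y(u,z)\vac=\cS(z)u$, and
\[
 Y(a(s),z)a(t)=(z+s+t)^{-1}k,\qquad Y(k,z)u=Y(u,z)k=0\quad(u\in I),
\]
where the inverse is taken in $R\lp z\rp\lb s,t\rb$.

The vacuum axioms and the conditions on $\cS$ alone are immediate. For $u,v\in I$, equations \eqref{cov} and \eqref{skew} and the identity
\[
 \cS(w)Y(u,z)v=i_{z,w}Y(u,z+w)\cS(w)v
\]
are read off from the definition by taking $u\in\{k,a(s)\}$ and $v\in\{k,a(t)\}$. If an argument is $\vac$, then \eqref{cov} and \eqref{skew} follow from the conditions on $\cS$. The last displayed identity is weak associativity for $(u,v,\vac)$. Weak associativity is trivial if the first entry is $\vac$, and it follows from \eqref{cov} if the second entry is $\vac$. If all three entries lie in $I$, both sides vanish.

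Thus $V$ is a vertex $F$-algebra. Here $W$ is spanned by $a_1,a_2,\dots$, while $[a_0,a_0]=k\notin W$.

\end{document}
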